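\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zero Jordan product determination]{Zero Jordan product determination without weak amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra is zero Jordan product determined if every continuous bilinear map that vanishes on its anticommuting pairs factors continuously through the Jordan product. Alaminos, Bre\v sar, Extremera and Villena established this property for $C^*$-algebras and for group algebras of amenable locally compact groups. We give a short, elementary proof of their theorem. A separate argument extends it to all locally compact groups, which answers a question of theirs.
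\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of the main theorem of \cite{ZJ}. We begin with the definition and with the earlier proof.

For elements $a,b$ of a complex Banach algebra $A$, put $a\circ b=ab+ba$ and $[a,b]=ab-ba$. The algebra is \emph{zero Jordan product determined} if, for every Banach space $X$, each continuous bilinear map $\varphi\colon A\times A\to X$ satisfying
\begin{equation}\label{J}
a\circ b=0 \ \Longrightarrow\ \varphi(a,b)=0
\end{equation}
is given by $\varphi(a,b)=\sigma(a\circ b)$, where $\sigma$ is a continuous linear map into $X$ defined on the linear span of the Jordan products. Alaminos, Bre\v sar, Extremera and Villena showed that $C^*$-algebras have this property, as does $L^1(G)$ when $G$ is an amenable locally compact group \cite[Theorem~3.6]{ZJ}; see also the monograph \cite{Book}. They asked whether the amenability of $G$ is needed \cite[Question~3.7]{ZJ}.

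Their proof starts from a representation $\varphi(a,b)=\sigma(a\circ b)+\tau([a,b])$, taken from \cite{ZL}. There one attaches to $\varphi$ a derivation $A\to A^*$, which is inner by the weak amenability theorems of Haagerup \cite{Ha} and Johnson \cite{J1}. Square-zero elements show that $\tau$ vanishes on $[[A,A],[A,A]]$, and it remains to see that this space is dense in $[A,A]$. For group algebras this is deduced from symmetric amenability \cite{J2}. The case of $C^*$-algebras is reduced to that of group algebras by way of the enveloping von Neumann algebra and the infinite dihedral group.

The main observation of the present paper is that there is no need to know that the derivation is inner. Adding two instances of the derivation law already shows that $\varphi$, suitably normalized, vanishes when one argument lies in $[[A,A],[A,A]]$. The proof then ends with the fact that a bounded arithmetic progression is constant. This argument, given in Proposition~\ref{main}, removes the two weak amenability theorems. Symmetric amenability and the passage to von Neumann algebras are replaced by a few lines of direct computation.

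From \cite{ZJ} we keep the use of square-zero elements and the role of $[[A,A],[A,A]]$. The lemmas of Sections~\ref{s2} and~\ref{s3} are known statements, whose sources we indicate, and we prove all of them. These two sections contain the whole proof of the theorem of \cite{ZJ}, and use nothing beyond basic functional analysis and Reiter's condition for amenability. Section~\ref{s4}, which is not needed for that proof, answers the question above by treating arbitrary groups. We know of no earlier answer.

For subsets $S,T$ of an algebra, $ST$ and $[S,T]$ denote the linear spans of the corresponding products and commutators. A bar denotes norm closure, and convolution is written as juxtaposition.

\section{Zero products and square-zero elements}\label{s2}

From now on, $A$ is a $C^*$-algebra or the group algebra $L^1(G)$ of a locally compact group. In the first case, let $M$ be the unitization of $A$ and $U$ its unitary group. In the second, let $M=M(G)$ and $U=\{\delta_s:s\in G\}$. Then $A$ is a closed ideal of $M$, it has an approximate identity $(e_\lambda)$ bounded by $1$, and $U$ is a group of elements of norm $1$. Moreover:
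\begin{itemize}
\item[(D)] for each $b\in A$ there is a net $(b_i)$ in $\operatorname{span}U$ such that $b_ia\to ba$ and $ab_i\to ab$ for all $a\in A$.
\end{itemize}
Indeed, a unital $C^*$-algebra is spanned by its unitaries. In $L^1(G)$, one approximates $ba=\int b(s)\,\delta_sa\,ds$ and $ab=\int b(s)\,a\delta_s\,ds$ by Riemann sums, for finitely many $a$ at a time.

We put
\[
L=\overline{[A,A]}.
\]
Since $[m,a]=\lim_\lambda[me_\lambda,a]$, we have $[M,A]\subset L$. In particular, $a-uau^{-1}=[u^{-1},ua]\in L$ for $a\in A$ and $u\in U$.

Let $W$ be the algebra of absolutely convergent Fourier series $f=\sum_n\hat f(n)z^n$ on the unit circle, normed by $\sum_n|\hat f(n)|$. Each $u\in U$ defines a continuous homomorphism $f\mapsto f(u)=\sum_n\hat f(n)u^n$ from $W$ into $M$. The next lemma, and the method of applying it through these homomorphisms, come from \cite{ZP}. The proof is the classical estimate for a pseudomeasure supported at a point.

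\begin{lemma}\label{fourier}
Let $\beta$ be a continuous bilinear map from $W\times W$ into a Banach space such that $\beta(f,g)=0$ whenever $fg=0$. Then $\beta(z,1)=\beta(1,z)$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, define $f\in W$ by
\[
f(e^{i\theta})=\frac{2\pi}{\varepsilon}\max\Bigl\{1-\frac{|\theta|}{\varepsilon},0\Bigr\}\quad(|\theta|\le\pi).
\]
Then $\hat f(0)=1$, $\hat f(1)\to1$ as $\varepsilon\to0$, and $\sum_n|\hat f(n)|^2\le2\pi/\varepsilon$ by Parseval's formula. Write $f_s=\sum_n\hat f(n)e^{-ins}z^n$ for the rotations of $f$, put $c_n=\beta(z^n,z^{1-n})$, and consider
\[
P(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\beta(f_s,zf_{s+t})\,ds=\sum_n|\hat f(n)|^2c_ne^{int}.
\]
The integral shows that $P(t)=0$ for $2\varepsilon\le|t|\le\pi$, and the series shows that $\|P(t)\|\le2\pi\|\beta\|/\varepsilon$ for all $t$. Hence
\[
\bigl\||\hat f(1)|^2c_1-c_0\bigr\|
=\Bigl\|\frac1{2\pi}\int_{-2\varepsilon}^{2\varepsilon}(e^{-it}-1)P(t)\,dt\Bigr\|
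\le4\varepsilon\|\beta\|.
\]
Letting $\varepsilon\to0$ gives $c_1=c_0$.
\end{proof}

We draw two consequences. The first goes back to \cite{SZ}, and the second to \cite{JM}.

\begin{lemma}\label{square}
The space $L$ is the closed linear span of its square-zero elements.
\end{lemma}

\begin{proof}
Let $N$ be this closed span, and take $a\in A$ and $u\in U$. If $fg=0$, then $f(u)ag(u)=[f(u),ag(u)]$ is a square-zero element of $L$. Lemma~\ref{fourier}, applied to $\beta(f,g)=f(u)ag(u)+N\in A/N$, gives $[u,a]\in N$. By (D), $L\subset N$.
\end{proof}

\begin{lemma}\label{four}
If a continuous bilinear functional $\varphi$ on $A\times A$ satisfies \eqref{J}, then
\begin{equation}\label{4}
\varphi(vau,b)-\varphi(va,ub)=\varphi(au,bv)-\varphi(a,ubv)
\end{equation}
for all $a,b\in A$ and $u,v\in U\cup A$.
\end{lemma}

\begin{proof}
Let $u,v\in U$. If $f,g,h,k\in W$ satisfy $fg=hk=0$, then the product of $h(v)af(u)$ and $g(u)bk(v)$ is zero in either order, so
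\[
\varphi\bigl(h(v)af(u),\,g(u)bk(v)\bigr)=0.
\]
Applying Lemma~\ref{fourier} in $(f,g)$ and then in $(h,k)$, we obtain \eqref{4}. By (D), it extends to $u\in A$ and then to $v\in A$.
\end{proof}

\section{Zero Jordan products}\label{s3}

The following lemma is contained in \cite[Corollaries~3.4 and~3.5]{ZJ} and, for $C^*$-algebras, also in \cite{R}. The averaging below is a concrete form of the approximate diagonal argument of \cite{ZJ}.

\begin{lemma}\label{perfect}
If $A$ is a $C^*$-algebra, or $A=L^1(G)$ with $G$ amenable, then $L=\overline{[L,L]}$.
\end{lemma}

\begin{proof}
Let $A$ be a $C^*$-algebra, and let $x\in L$ satisfy $x^2=0$. Then $2xax=[[x,a],x]\in[L,L]$ for every $a\in A$. For $a=(x^*x+\varepsilon)^{-1}x^*$ with $\varepsilon>0$, we have $\|x-xax\|\le\sqrt\varepsilon/2$. Thus $x\in\overline{[L,L]}$, and Lemma~\ref{square} applies.

Let $G$ be amenable. Reiter's condition (see \cite{P}) provides a net $(m_i)$ of probability densities on $G$ such that $\|\delta_sm_i-m_i\|_1\to0$ uniformly for $s$ in compact sets. For $a\in A$, put $a_i=\int m_i(t)\,\delta_ta\delta_t^{-1}\,dt$. Then $a-a_i\in L$ and $\|[\delta_s,a_i]\|\le\|\delta_sm_i-m_i\|\,\|a\|$. Integrating against $b(s)$ shows that $[b,a_i]\to0$ for each $b\in A$. Therefore, with $b_j$ defined in the same way,
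\[
[a,b]=\lim_i\lim_j\,[a-a_i,b-b_j]\in\overline{[L,L]}.\qedhere
\]
\end{proof}

\begin{proposition}\label{main}
If $L=\overline{[L,L]}$, then $A$ is zero Jordan product determined.
\end{proposition}

\begin{proof}
Let $\psi$ be a continuous bilinear functional satisfying \eqref{J}. By weak$^*$ compactness we may pass to a subnet along which $\sigma(a)=\frac12\lim_\lambda\psi(a,e_\lambda)$ exists for all $a\in A$. Then $\|\sigma\|\le\frac12\|\psi\|$, and $\varphi(a,b)=\psi(a,b)-\sigma(a\circ b)$ satisfies \eqref{J} together with
\begin{equation}\label{norm}
\lim_\lambda\varphi(a,e_\lambda)=0\quad(a\in A).
\end{equation}
We shall prove that $\varphi=0$.

If $x^2=y^2=0$, then $x\circ x=y\circ y=(x+y)\circ(x-y)=0$, which gives $\varphi(x,y)=\varphi(y,x)$. By Lemma~\ref{square}, $\varphi$ is symmetric on $L\times L$.

Taking $b=e_\lambda$ in \eqref{4} and using \eqref{norm}, we obtain the derivation law $\varphi(a,uv)=\varphi(au,v)+\varphi(va,u)$ for $a,u,v\in A$. Hence
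\begin{equation}\label{lie}
\varphi(a,[u,v])=\varphi([a,u],v)+\varphi([v,a],u)\quad(a,u,v\in A).
\end{equation}
In particular, for $x,y\in L$ and $a\in A$,
\begin{align*}
\varphi(x,[y,a])&=\varphi([x,y],a)+\varphi([a,x],y),\\
\varphi(y,[a,x])&=\varphi([x,y],a)+\varphi([y,a],x).
\end{align*}
When these equations are added, symmetry on $L\times L$ cancels everything except $2\varphi([x,y],a)$. Thus $\varphi$ vanishes on $[L,L]\times A$, hence on $L\times A$, and then by \eqref{lie} on $A\times L$.

Since $[M,A]\subset L$, a factor $u\in U$ may now be moved from one end of either argument of $\varphi$ to the other. So \eqref{4} with $v=u\in U$ becomes
\[
\varphi(au^2,b)-2\varphi(au,ub)+\varphi(a,u^2b)=0.
\]
Replacing $a$ by $au^n$ and $b$ by $u^{-n-1}b$, we see that the bounded sequence $\bigl(\varphi(au^n,u^{1-n}b)\bigr)_{n\in\mathbb Z}$ is an arithmetic progression. It is therefore constant, and $\varphi(au,b)=\varphi(a,ub)$. By (D), this also holds for $u\in A$. Taking $b=e_\lambda$ and using \eqref{norm} gives $\varphi=0$.

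Finally, let $\Phi\colon A\times A\to X$ be a continuous bilinear map satisfying \eqref{J}. Apply the above to $\psi(a,b)=\xi(\Phi(a,b))$ for each $\xi$ in the unit ball of $X^*$. This yields
\[
\Bigl\|\sum_{k=1}^n\Phi(a_k,b_k)\Bigr\|\le\frac12\|\Phi\|\,\Bigl\|\sum_{k=1}^na_k\circ b_k\Bigr\|,
\]
so $\sum_ka_k\circ b_k\mapsto\sum_k\Phi(a_k,b_k)$ is a well-defined continuous linear map.
\end{proof}

Lemma~\ref{perfect} and Proposition~\ref{main} together give the theorem of \cite{ZJ}.

\begin{theorem}
Every $C^*$-algebra is zero Jordan product determined, and so is $L^1(G)$ for every amenable locally compact group $G$.
\end{theorem}

\section{Non-amenable groups}\label{s4}

Amenability was used only in Lemma~\ref{perfect}. To remove it we need two classical facts about a complex unital Banach algebra $B$.
\begin{enumerate}
\item If $B$ has an algebraically irreducible representation of dimension greater than $1$, then some subalgebra of $B$ maps homomorphically onto $M_2(\mathbb C)$. This is the Jacobson density theorem (see \cite{BD}), applied to two independent vectors.
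\item If $w\in B$ has spectrum $\{1\}$ and $\sup_{n\in\mathbb Z}\|w^n\|<\infty$, then $w=1$. This is Gelfand's theorem \cite{G}.
\end{enumerate}
The first paragraph of the next proof is Herstein's argument for Lie ideals \cite{He}. Robert \cite{R} applies it to $C^*$-algebras, using that their quotients by closed ideals are semiprime. Here Gelfand's theorem takes the place of semiprimeness.

\begin{proposition}\label{general}
Let $A=L^1(G)$, where $G$ is any locally compact group. Then $L=\overline{[L,L]}$.
\end{proposition}

\begin{proof}
Put $K=\overline{[L,L]}$ and $J=\overline{[K,K]A}$. By the Jacobi identity, $K$ and $[K,K]$ are Lie ideals of $A$. Hence $J$ is a closed two-sided ideal of $A$, and so of $M$, because $A$ has an approximate identity. The closed subspace $T=\{t\in A:[t,A]\subset K\}$ contains $K$, and it is a subalgebra because $[st,a]=[s,ta]+[t,as]$. For $x,y\in K$ and $a\in A$,
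\[
[x,y]a=[x,ya]-y[x,a]\in K+KK\subset T.
\]
Consequently, $[J,A]\subset K$.

We claim that $L\subset J$, and we may assume that $J\ne A$. Let $\pi(m)$ be left multiplication by $m\in M$ on $A/J$, and let $B$ be the closure of $\pi(M)$ in the operator norm. By the definition of $J$, the algebra $\pi(A)$ satisfies the identity
\[
\Bigl[\bigl[[x_1,x_2],[x_3,x_4]\bigr],\bigl[[x_5,x_6],[x_7,x_8]\bigr]\Bigr]=0.
\]
So does $B$, since the bounded net $\pi(me_\lambda)$ converges strongly to $\pi(m)$. The algebra $M_2(\mathbb C)$ does not, since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. By (1), every irreducible representation of $B$ is one-dimensional. Thus, for $u,v\in U$, the element $w=\pi(uvu^{-1}v^{-1})$ differs from $1$ by an element of the radical of $B$, and has spectrum $\{1\}$. Since $\|w^n\|\le1$ for all $n\in\mathbb Z$, (2) gives $w=1$. This means that $[U,U]A\subset J$. Using (D) twice, we get $[A,A]A\subset J$, which proves the claim.

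It follows that $[L,A]\subset K$, and so $[u,x]=\lim_\lambda[ue_\lambda,x]\in K$ for $u\in U$ and $x\in L$. Given $a\in A$, put $a_n=\frac1n\sum_{k=0}^{n-1}u^kau^{-k}$. Then $a-a_n\in L$ and $\|[u,a_n]\|\le2\|a\|/n$, whence
\[
[u,a]=\lim_n\,[u,a-a_n]\in K.
\]
By (D), $L\subset K$.
\end{proof}

Combining Propositions~\ref{main} and~\ref{general}, we obtain a positive answer to \cite[Question~3.7]{ZJ}.

\begin{theorem}
The algebra $L^1(G)$ is zero Jordan product determined for every locally compact group $G$.
\end{theorem}

\end{document}
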